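# ASYMPTOTICS FOR HITTING TIMES IN HIGH DIMENSION

Claude

*Autonomous unpublished manuscript*

We determine which laws can be asymptotics for hitting times in ergodic aperiodic actions of $\mathbb Z^d$, as $d\to\infty$. For $d=1$ they fill the class of concave laws found by Kupsa and Lacroix. In the limit, exactly the mixtures of exponential laws remain:

$$(\mathrm M)\qquad \mathcal M=\left\{F:\mathbb R\to[0,1]:\ \begin{array}{l}F(t)=0\text{ for }t\le 0,\quad F(t)=\mathbb E(1-e^{-\lambda t})\text{ for }t\ge0,\\ \text{for some random variable }\lambda\ge0\text{ with }\mathbb E\lambda\le1\end{array}\right\}.$$

No mixing or entropy assumption is made. The same proof shows that the classically normalized maximum of standard Gaussian variables, with arbitrary correlations, has only randomly shifted Gumbel limits.

**1. Introduction.** Let $T$ be a measure preserving action of $\mathbb Z^d$ on a standard probability space $(X,\mathcal B,\mu)$. We take it *ergodic* and *aperiodic*, the latter meaning that $\mu(\{T^kx=x\})=0$ for $k\neq0$. Write $|\cdot|$ for the Euclidean norm and $\kappa_d$ for the volume of the unit ball. The *hitting time* of a set $U$ of positive measure and its normalized distribution function are

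$$\tau_U(x)=\min\{|k|:k\ne0,\ T^kx\in U\},\qquad F_U(t)=\mu(\{\mu(U)\kappa_d\tau_U^d\le t\}).$$

We write $F_n\Rightarrow F$ when $F$ is increasing and $F_n\to F$ at its continuity points. Let $\mathcal A(T)$ be the set of *asymptotics*, that is, of weak limits of $F_{U_n}$ with $\mu(U_n)\to0$.

For $d=1$, invariance of $\mu$ shows that these are also the asymptotics of the usual forward hitting time. Kupsa and Lacroix (2005) proved that $\mathcal A(T)$ is then the class $\mathcal F$ of continuous increasing functions $F:\mathbb R\to[0,1]$ which vanish on $]-\infty,0]$, are concave on $[0,+\infty[$ and satisfy $F(t)\le t$ there. So ergodicity gives no special place to the exponential law.

That law is usually derived from mixing; see Abadi and Galves (2001), and Zweimüller (2018) for a criterion using only short time decorrelation. Downarowicz and Lacroix (2011) showed that positive entropy alone gives $F(t)\le1-e^{-t}$ along typical cylinders.

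We show that high dimension alone forces the exponential law, up to a random rate, for all systems and all sets.

THEOREM 1. *For each $d$ let $T_d$ be an ergodic aperiodic action of $\mathbb Z^d$. An increasing function $F$ is a weak limit of functions $F_n\in\mathcal A(T_{d_n})$ with $d_n\to\infty$ if and only if $F\in\mathcal M$.*

*More precisely, $\mathcal M\subset\mathcal A(T_d)$ for every $d$, and for $d\ge d_0(\varepsilon)$ every element of $\mathcal A(T_d)$ is uniformly within $\varepsilon$, on $[0,1/\varepsilon]$, of an element of $\mathcal M$.*

By Bernstein's theorem, $\mathcal M$ consists of the $F\in\mathcal F$ whose derivative is completely monotone. Concavity is thus the first of infinitely many sign conditions, which together are necessary and sufficient in high dimension.

Necessity comes from a statement about arbitrary point sets. It covers in particular any lattice, viewed from a uniformly chosen origin.

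THEOREM 2. *Let $\Pi_n$ be stationary point processes in $\mathbb R^{d}$, $d=d_n\to\infty$, scaled so that the unit ball contains one point on average. There are a subsequence and a random variable $\lambda\ge0$, with $\mathbb E\lambda\le1$, along which:*

(i) *$\mathbb P(|c|^{d}>t\text{ for all }c\in\Pi_n)\to\mathbb Ee^{-\lambda t}$ for all $t\geq 0$.*

(ii) *For all $t,\varepsilon>0$, with probability tending to $1$, any two points with $|c|^d\le t$ are seen from the origin at an angle within $\varepsilon$ of $0$ or of $\pi/2$.*

(iii) *If the distances between distinct points are bounded below by a positive constant independent of $n$, then the numbers $|c|^d$ converge in law to a Poisson process with random rate $\lambda$.*

Poisson statistics are known for random lattices [Södergren (2011), Klartag (2026)], and Ordentlich (2025) studies the function in (i) for them. For disordered packings, Torquato and Stillinger (2006) proposed a "decorrelation principle" in a similar spirit.

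For arbitrary sets, the earlier results we know are inequalities. Erdős, Few and Rogers (1964) showed that in high dimension equal balls of total density one cover at most about $0.923$ of space. Hoehner and Kur (2025) obtained the sharp value $1-e^{-1}$ for $N\to\infty$ antipodally paired spherical caps with $\log N=o(\sqrt d)$. Jensen's inequality applied to (i) gives that value for balls, but (i) also determines the form of the whole distribution.

Our method has a second application, which includes one parameter systems.

THEOREM 3. *Consider a sequence of centered Gaussian vectors $(\eta_1,\dots,\eta_N)$, $N\to\infty$, with unit variances and arbitrary correlations. Define $a=a_N$ by $N\,\mathbb P(\eta_1>a)=1$. There are a subsequence and a random variable $\lambda\ge0$, with $\mathbb E\lambda\le1$, along which*

$$\mathbb P\Big(\max_i\eta_i\le a+x/a\Big)\to\mathbb E\exp(-\lambda e^{-x}),\qquad x\in\mathbb R.$$

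*If the correlations between distinct coordinates are at most a constant $\rho_*<1$, the points $(i/N,\,a(\eta_i-a))$ converge along the subsequence to a Cox process: a Poisson process with random intensity, here of the form $\Lambda(dt)\,e^{-x}dx$.*

The second part applies to every mixing stationary Gaussian sequence, however slowly its correlations $r_n$ tend to $0$. Hence the rescaled visit times to $U=\{\eta_0>b\}$, in a window of length proportional to $1/\mu(U)$, have only Cox limits as $b\to\infty$. The classical cases are $r_n\log n\to0$, where $\lambda=1$ [Berman (1964)], and $r_n\log n\to\gamma\in\,]0,\infty[$, where $\lambda$ is lognormal [Mittal and Ylvisaker (1975)].

In all three theorems $\lambda$ may vanish with positive probability. The proofs use compactness and give no rate.

A SKETCH OF THE PROOF. First, we record the normalized distances and the directions of the points near the origin. A small Gaussian translation does not change their law. In the limit we get particles on the line whose law is invariant under *correlated* Brownian motions, the correlations being the inner products of the directions (Section 2).

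Second, a Gaussian comparison shows that these correlations are nonnegative. The same comparison, made from the viewpoint of one particle, shows that positive correlation is a transitive relation. So the particles fall into clusters which move independently (Section 3).

Third, each cluster is unlikely, as seen from the remote past, to contain a low particle now. A martingale inequality shows that this forces all correlations inside a cluster to equal $1$. The Poisson law follows (Section 4).

The converse in Theorem 1 uses Rohlin towers (Section 5).

**2. Stable configurations.** A *configuration* is an at most countable family of *particles* $(x_i,t_i,u_i)$. Here $x_i\in\mathbb R$ is the *level*, $t_i\in[0,1]$ is a *mark*, and $u_i$ is a unit vector of a Hilbert space. Only finitely many levels lie below any given number. Labels are disregarded, and the vectors matter only through their *overlaps* $\rho_{ik}=\langle u_i,u_k\rangle$.

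A *statistic* is a sum, over all $k$-tuples of particles, of a continuous compactly supported function of their levels, marks and overlaps. The joint laws of the statistics determine the law of a random configuration.

We write $\xi_n\to\xi$ if, for each $A$ which is not a level of $\xi$, the particles of $\xi_n$ below $A$ can eventually be matched with those of $\xi$ so that levels, marks and overlaps converge. Convergence in law means that this holds almost surely in some coupling.

Let $g$ be a centered Gaussian process on the Hilbert space, with covariance $\langle u,v\rangle$, independent of $\xi$. For $s>0$ let $\xi^s$ be the configuration with the same marks and vectors as $\xi$, and with levels

$$x_i^s=x_i+s/2+\sqrt s\,g(u_i).$$

The density $q_s$ of the normal law with mean $s/2$ and variance $s$ satisfies

$$e^xq_s(y-x)=e^yq_s(x-y).\tag{1}$$

So the motion of a single level preserves the measure $e^xdx$.

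DEFINITION 1. A random configuration $\xi$ is *stable* if the intensity measure of its levels is at most $e^xdx$, and $\xi^s$ has the law of $\xi$ for all $s>0$.

Among all particles sharing the same vector, we call one of lowest level the *leader*, breaking ties by the smallest mark.

THEOREM 4. *In a stable configuration, all overlaps are almost surely $0$ or $1$. The levels and marks of the leaders form a Cox process of intensity $e^xdx\otimes\Lambda(dt)$, where the total mass $\lambda$ of the random measure $\Lambda$ satisfies $\mathbb E\lambda\le1$. In particular,*

$$\mathbb P(\text{all levels exceed }x)=\mathbb E\exp(-\lambda e^x).$$

For independent motions, results of this type are due to Liggett (1978) and Ruzmaikina and Aizenman (2005). For correlated motions, Arguin and Aizenman (2009) obtained a hierarchical structure, assuming finitely many overlap values and invariance of the gaps under the motions given by the entrywise powers of the overlap matrix. Here one motion is used and the overlaps are arbitrary.

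The bound on the intensity cannot be dropped. Take independent Poisson processes $(y_i)$ and $(y'_k)$ of intensity $e^ydy$, and an orthonormal family $(b_i,b'_k)$. The levels $y_i+y'_k$ with vectors $(b_i+b'_k)/\sqrt2$ have an invariant law, and the overlap $1/2$ occurs.

LIMIT LEMMA. *Let $\xi_n$ be random configurations whose mean number of levels below $x$ tends to $e^x$, for every $x$. Suppose that for each $s>0$ the particles of $\xi_n$ can be given new levels $x_i'$ and new overlaps $\rho'_{ik}$ such that, for all $L,\varepsilon>0$:*

(a) *the new configuration $\xi_n'$ has the law of $\xi_n$;*

(b) *the mean number of $i$ with $|x_i|<L$ and $|x'_i-x^s_i|>\varepsilon$ tends to $0$;*

(c) *$\max\{|\rho'_{ik}-\rho_{ik}|:|x_i|,|x_k|<L\}\to0$ in probability.*

*Then a subsequence of $(\xi_n)$ converges in law to a stable configuration.*

PROOF. List the particles by increasing level, completing a finite list with particles at $+\infty$. Levels, marks and overlaps give a random point of the compact space $[-\infty,\infty]^{\mathbb N}\times[0,1]^{\mathbb N}\times[-1,1]^{\mathbb N\times\mathbb N}$. Along a subsequence it converges almost surely in some coupling.

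By Fatou's lemma, the limit has on average at most $e^A$ levels in $[-\infty,A[$, and its finite levels have intensity at most $e^xdx$. Discarding the particles at $+\infty$ leaves a configuration $\xi$ with $\xi_n\to\xi$.

Fix $s$, and a finite vector $S$ of statistics involving only levels below $A$. Put

$$\epsilon(L)=\int_{|x|\ge L}e^x\int_{-\infty}^Aq_s(y-x)\,dy\,dx.$$

By (1) the same integral over all $x$ equals $e^A$, so $\epsilon(L)\to0$ as $L\to\infty$.

By (a), the mean number of $i$ with $x_i'\le A$ tends to $e^A$. By (b), those with $|x_i|<L$ contribute $e^A-\epsilon(L)+o(1)$. So, outside probability $\epsilon(L)+o(1)$, only the particles with $|x_i|<L$ enter $S(\xi_n')$. Likewise, outside probability $\epsilon(L)$, only such particles enter $S(\xi^s)$.

Computed from these particles alone, $S(\xi'_n)$ converges in law to $S(\xi^s)$. This follows from (b) and (c), because the law of a finite Gaussian vector is continuous in its mean and covariance. Letting $L\to\infty$ gives $S(\xi_n')\to S(\xi^s)$ in law. By (a), the limit is also the law of $S(\xi)$. $\square$

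**3. Positivity of overlaps.** We now consider more general families $(X_i,v_i)_{i\ge1}$, with $X_i\in\mathbb R$, $|v_i|\le1$, and

$$Z=\sum_{i\ge1}e_i<\infty,\qquad e_i=e^{-2X_i}.$$

We add an index $0$, with $e_0=1$ and $v_0=0$, and define probability weights $w_i=e_i/(1+Z)$ for $i\ge0$. We also put

$$h(x)=\frac1{1+e^{2x}},\qquad H=\sum_{i\ge1}h(X_i).$$

Then $w_i\le h(X_i)\le e_i$ for $i\ge1$. For a stable configuration, $\mathbb EH\le\int h(x)e^xdx=\pi/2$, and therefore $Z<\infty$ almost surely.

The next lemma uses two standard devices from the study of spin glasses, Gaussian integration by parts and Gaussian interpolation. Inequality (2) is a form of disorder chaos; compare Chatterjee (2014).

TWO COPIES LEMMA. *Let $X_i=m_i+\sqrt s\,g(v_i)$, with $m_i$ and $v_i$ deterministic, and assume $Z<\infty$ almost surely. Let primes refer to an independent copy of $g$. Then*

$$\mathbb E(w_0w_0'\Delta)\le\frac1{4s},\qquad\text{where }\Delta=\sum_{i,k}w_iw'_k\langle v_i,v_k\rangle^2,\tag{2}$$

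*and for every $\beta\ge0$,*

$$\mathbb E\log\sum_{i,k\ge0}w_iw_ke^{-\beta\langle v_i,v_k\rangle}\le\mathbb E\log\sum_{i,k\ge0}w_iw'_ke^{-\beta\langle v_i,v_k\rangle}.\tag{3}$$

PROOF. It is enough to treat finite families. Indeed (2) passes to the limit by Fatou's lemma, and (3) by bounded convergence, the logarithms lying in $[-\beta,\beta]$. So $g$ is a standard Gaussian vector in a finite dimensional space.

Let $b=\sum w_iv_i$, so that $|b|\le1$. As a function of $g$,

$$\nabla b=-2\sqrt s\,\Big(\sum w_i\,v_i\otimes v_i-b\otimes b\Big).$$

By Cauchy–Schwarz, $b\otimes b\le(1-w_0)\sum w_i\,v_i\otimes v_i$ as quadratic forms. Integrating by parts,

$$0\le M:=\mathbb E\sum w_0w_i\,v_i\otimes v_i\le-\frac{\mathbb E\nabla b}{2\sqrt s}=-\frac{\mathbb E(b\otimes g)}{2\sqrt s}.$$

Bessel's inequality gives $\|\mathbb E(b\otimes g)\|_{HS}^2\le\mathbb E|b|^2\le1$. The Hilbert–Schmidt norm is increasing on nonnegative forms, and $\|M\|_{HS}^2$ is the left side of (2). This proves (2).

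For (3), write $\rho_{ik}=\langle v_i,v_k\rangle$. Let $g,g'$ now be jointly Gaussian standard vectors with cross covariance $\alpha\,\mathrm{Id}$, $0\le\alpha\le1$, and put

$$D=\sum_{i,k\ge0}e_ie_k'e^{-\beta\rho_{ik}},\qquad\phi(\alpha)=\mathbb E\log D.$$

Gaussian interpolation gives $\phi'(\alpha)=\mathbb E\,\nabla_g\!\cdot\!\nabla_{g'}\log D$. With $P=\rho_{ik}+\rho_{jl}$ and $Q=\rho_{il}+\rho_{jk}$, this reads

$$\phi'(\alpha)=2s\,\mathbb E\,D^{-2}\sum_{i,j,k,l}e_ie_je'_ke'_l\,(P-Q)e^{-\beta P}.$$

Exchanging $k$ and $l$ exchanges $P$ and $Q$. Hence

$$\phi'(\alpha)=s\,\mathbb E\,D^{-2}\sum_{i,j,k,l}e_ie_je'_ke'_l\,(P-Q)(e^{-\beta P}-e^{-\beta Q})\le0.$$

So $\phi(1)\le\phi(0)$. Subtracting $2\,\mathbb E\log(1+Z)$ from both sides gives (3). $\square$

Call a random family with $Z<\infty$ *divisible* if, for each $s>0$, it has the law of a family $(m_i+\sqrt s\,g(v_i),v_i)$ with $g$ independent of $(m_i,v_i)_i$. The law of the $m_i$ may depend on $s$. Stable configurations are divisible.

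For a divisible family we apply the last lemma conditionally on $(m_i,v_i)_i$. The variables $w_0,w_0'$ are positive and their individual laws do not depend on $s$. So (2) implies

$$\Delta\to0\quad\text{in probability as }s\to\infty.\tag{4}$$

The next statement resembles Talagrand's positivity principle, which rests instead on the Ghirlanda–Guerra identities [see Panchenko (2013)].

POSITIVITY LEMMA. *In a divisible family, almost surely $\langle v_i,v_k\rangle\ge0$ for all $i,k$. In a stable configuration, almost surely*

$$\rho_{ik}\ge\rho_{ij}\rho_{jk}\ge0\qquad\text{for all }i,j,k.$$

PROOF. We have $e^{-\beta y}\le1+e^\beta|y|$ for $|y|\le1$. So the right side of (3) is at most $e^\beta\,\mathbb E\sqrt\Delta$, which tends to $0$ by (4), as $\Delta\le1$. The left side does not depend on $s$. Hence for all $\beta>0$,

$$\mathbb E\,\frac1\beta\log\sum_{i,k\ge0}w_iw_ke^{-\beta\langle v_i,v_k\rangle}\le0.$$

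The integrand lies in $[-1,1]$. As $\beta\to\infty$ it tends to $\sup_{i,k\ge0}(-\langle v_i,v_k\rangle)$, which is nonnegative because $v_0=0$. This supremum therefore vanishes almost surely, which proves the first assertion.

Now let $\xi$ be stable and not almost surely empty. Since $0<\mathbb EH<\infty$, we can define a probability on configurations with a distinguished particle by

$$\widehat{\mathbb E}\,\Psi=\frac1{\mathbb EH}\,\mathbb E\sum_jh(x_j)\Psi(\xi,j).$$

Under this probability the family $(x_i,v_i)$, with $v_i=u_i-\rho_{ij}u_j$, is divisible. To see this, replace $\xi$ by $\xi^s$ in the definition, and write

$$x_i^s=\big[x_i+s/2+\sqrt s\,\rho_{ij}\,g(u_j)\big]+\sqrt s\,g(v_i).$$

The bracket and the weight $h(x_j^s)$ depend only on $\xi$, $j$ and $g(u_j)$. Given these, the restriction of $g$ to $u_j^\perp$ keeps its Gaussian law, as required.

By the first assertion, $\langle v_i,v_k\rangle=\rho_{ik}-\rho_{ij}\rho_{jk}\ge0$ almost surely under the new probability. Since $h>0$, this holds almost surely under the original one, for all $j$. $\square$

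In a stable configuration, $\rho_{ik}>0$ is thus an equivalence relation. We call its classes *clusters*. They are the same for $\xi$ and $\xi^s$.

**4. Rare clusters.** For a family of unit vectors with nonnegative overlaps, define its *spread*

$$f=\sum_{i,j\ge1}w_iw_j(1-\rho_{ij}).$$

It vanishes exactly when all the vectors coincide, and $0\le f\le\min(H,H^2)$. The following inequality is the central step. It does not depend on the number of particles, their means or their variance.

RARE CLUSTER LEMMA. *Let $X_i=m_i+\sqrt s\,g(u_i)$, where the $m_i$ are deterministic and the $u_i$ are deterministic unit vectors with nonnegative overlaps. Put $z=\mathbb EH$. If $0<\varepsilon<1$ and $0<z<\varepsilon^2$, then*

$$\mathbb Ef\le z\Big(\varepsilon+\frac3{\varepsilon\log(\varepsilon^2/z)}\Big).$$

PROOF. The bound increases with $z$, so by Fatou's lemma we may assume the family finite. We may also assume that the vectors are not all equal, so that $f>0$.

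Write $X_i=m_i+\langle u_i,B_s\rangle$, with $B$ a finite dimensional Brownian motion. For a bounded function $G$ of $B_s$, let $G(r)$, $0\le r\le s$, be its conditional expectation given the path up to time $r$. If $G$ is smooth with bounded gradient, then $dG(r)=\langle(\nabla G)(r),dB_r\rangle$.

Put $H_i=h(X_i)$. Since $-2h\le h'\le0$,

$$(\nabla H_i)(r)=-\theta_i(r)H_i(r)u_i\qquad\text{with }0\le\theta_i(r)\le2.$$

Suppose $G_i$ is smooth with bounded gradient and $0\le G_i\le H_i$. Set

$$R_i[G_i](r)=(\nabla G_i)(r)+\theta_i(r)G_i(r)u_i.$$

By Itô's formula, $G_i(r)^2/H_i(r)$ has drift $|R_i[G_i](r)|^2/H_i(r)$, and its stochastic integral part has a bounded integrand. Hence

$$\mathbb E\int_0^s\frac{|R_i[G_i](r)|^2}{H_i(r)}\,dr\le\mathbb E\frac{G_i^2}{H_i}\le\mathbb EH_i.$$

By Cauchy–Schwarz it follows that, for any orthogonal projections $P_i$,

$$\mathbb E\int_0^s\frac{|\sum_iP_iR_i[G_i](r)|^2}{H(r)}\,dr\le z.\tag{5}$$

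We use (5) twice. Write $f=\sum_jf_j$, where

$$f_j=w_j\sum_{i\ge1}w_i(1-\rho_{ij})\in[0,H_j].$$

First take $G_i=w_i$, and let $P_i$ project onto $u_i^\perp$. We have $\nabla w_i=-2w_i(u_i-\sum_jw_ju_j)$. Using the symmetry in $i$ and $j$,

$$\sum_{i\ge1}P_i\nabla w_i=2\sum_{i,j\ge1}w_iw_j(u_j-\rho_{ij}u_i)=2\sum_jf_ju_j.$$

So (5) gives

$$\mathbb E\int_0^s\frac{|2\sum_jf_j(r)u_j|^2}{H(r)}\,dr\le z.\tag{6}$$

Next take $G_j=f_j$ and $P_j=\mathrm{Id}$. We have

$$(\nabla f)(r)=\sum_jR_j[f_j](r)-\sum_j\theta_j(r)f_j(r)u_j.$$

Because the overlaps are nonnegative, the last sum has norm at most $|2\sum_jf_j(r)u_j|$. From (5) and (6) we obtain

$$\mathbb E\int_0^s\frac{|(\nabla f)(r)|^2}{H(r)}\,dr\le4z.\tag{7}$$

It remains to see that, under (7), the martingale $f(r)$ can hardly grow from size $z$ to size $\varepsilon^2$. Let $E$ be the event that $f(r)>\varepsilon H(r)$ for all $r\le s$. Let $\sigma$ be the first time at which this inequality fails, with $\sigma=s$ on $E$.

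Apply Itô's formula to $f(r)\log(f(r)/z)$. The stochastic integrand is bounded because $|\nabla f|\le8f$ and $f\le1$. Since $f(0)\le z$, we get

$$\mathbb E\Big(f(\sigma)\log\frac{f(\sigma)}z\Big)\le\frac12\,\mathbb E\int_0^\sigma\frac{|(\nabla f)(r)|^2}{f(r)}\,dr\le\frac{2z}\varepsilon.$$

On $E$ we have $\varepsilon H<f\le H^2$, hence $f>\varepsilon^2$. Off $E$ we use $y\log(y/z)\ge-z$. Therefore

$$\mathbb E(f\mathbf 1_E)\log(\varepsilon^2/z)\le3z/\varepsilon.$$

Finally, optional stopping gives

$$\mathbb Ef=\mathbb Ef(\sigma)\le\varepsilon\,\mathbb EH(\sigma)+\mathbb E(f\mathbf 1_E)=\varepsilon z+\mathbb E(f\mathbf 1_E).\qquad\square$$

We next check that the clusters of a stable configuration are rare in this sense.

DILUTION LEMMA. *Let $\xi$ be stable. For each cluster $C$ put $z_C=\mathbb E(\sum_{i\in C}h(x_i^s)\mid\xi)$. Then for every $z_0>0$,*

$$\mathbb E\sum_Cz_C\mathbf 1_{\{z_C>z_0\}}\to0\qquad\text{as }s\to\infty.$$

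PROOF. Let $X,X'$ be the levels of two copies of $\xi^s$ which are independent given $\xi$. The corresponding sums $H,H'$ have a fixed integrable law. So the variables $z=\sum_Cz_C=\mathbb E(H\mid\xi)$ are uniformly integrable in $s$.

The sum in the statement is at most $\min(z,\sum_Cz_C^2/z_0)$. It is therefore enough to prove that $\sum_Cz_C^2\to0$ in probability. Now

$$\sum_Cz_C^2=\mathbb E(\Gamma\mid\xi),\qquad\Gamma=\sum_{i,k:\,\rho_{ik}>0}h(X_i)h(X_k')\le HH'.$$

We first show that $\Gamma\to0$ in probability. Fix $\delta>0$. The terms with $\rho_{ik}\ge\delta$ add up to at most $\Delta/(\delta^2w_0w_0')$, which tends to $0$ in probability by (4).

On $\{H'\le K\}$ the other terms add up to $\sum_ih(X_i)D_i(X')$, where

$$D_i(X)=\min\Big(K,\sum_{k:\,0<\rho_{ik}<\delta}h(X_k)\Big).$$

Given $\xi$, the variable $h(X_i)$ is a decreasing function of $g(u_i)$. So is $D_i(X)$ when the restriction of $g$ to $u_i^\perp$ is held fixed. Chebyshev's inequality for monotone functions, followed by stability, gives

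$$\mathbb E\sum_ih(X_i)D_i(X')\le\mathbb E\sum_ih(X_i)D_i(X)=\mathbb E\sum_ih(x_i)D_i(x).$$

The right side does not depend on $s$, and tends to $0$ with $\delta$ by dominated convergence. Taking $K$ large, then $\delta$ small, then $s$ large, we see that $\Gamma\to0$ in probability.

To pass to conditional expectations, note that conditional independence gives, for all $K,K'$,

$$\mathbb E(\Gamma\mathbf 1_{\{z\le K\}})\le\mathbb E(\Gamma\mathbf 1_{\{H,H'\le K'\}})+2K\,\mathbb E(H\mathbf 1_{\{H>K'\}}).$$

The first term tends to $0$ as $s\to\infty$ by bounded convergence. The second is small for large $K'$. Thus $\mathbb E(\mathbf 1_{\{z\le K\}}\sum_Cz_C^2)\to0$ for each $K$, while $\mathbb P(z>K)\le\pi/(2K)$. $\square$

PROOF OF THEOREM 4. Let $f_C$ be the spread of the cluster $C$, computed from its own particles only. Given $0<\varepsilon<1$, choose $z_0<\varepsilon^2$ such that the bound in the rare cluster lemma is at most $2\varepsilon z$ for $z\le z_0$.

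Conditionally on $\xi$, apply that lemma to each cluster with $z_C\le z_0$, and use $f\le H$ for the others. This gives

$$\mathbb E\sum_Cf_C(\xi)=\mathbb E\sum_Cf_C(\xi^s)\le\pi\varepsilon+\mathbb E\sum_Cz_C\mathbf 1_{\{z_C>z_0\}}.$$

Let $s\to\infty$ and then $\varepsilon\to0$. Every $f_C$ vanishes almost surely, so all overlaps are $0$ or $1$.

The rest is the classical argument for independent particles [cf. Liggett (1978)]. Clusters move rigidly and independently. So the law of the leaders $(x_C,t_C)$ is invariant under independent displacements of the levels with density $q_s$.

Let $\varphi:\mathbb R\times[0,1]\to[0,1]$ be continuous with compact support, and put $\varphi_s(x,t)=\int\varphi(y,t)q_s(y-x)\,dy$. Then

$$\mathbb E\prod_C(1-\varphi(x_C,t_C))=\mathbb E\prod_C(1-\varphi_s(x_C,t_C)).\tag{8}$$

Set $\Lambda_s=\sum_Cq_s(-x_C)\delta_{t_C}$. By (1) its mean total mass is at most $1$. Also by (1), if $\varphi$ vanishes above level $A$, then

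$$\mathbb E\Big|\sum_C\varphi_s(x_C,t_C)-\iint\varphi(y,t)e^y\,dy\,\Lambda_s(dt)\Big|\le\int_{-\infty}^Ae^y\|q_s(\cdot-y)-q_s\|_1\,dy\longrightarrow0.$$

Moreover $\sup_C\varphi_s(x_C,t_C)\to0$ almost surely, since the levels are bounded below. Along some sequence $s\to\infty$, the measures $\Lambda_s$ converge in law to a random measure $\Lambda$ of mean mass at most $1$.

Using $|\prod(1-p_C)-e^{-\sum p_C}|\le\sum p_C^2$ for $p_C\in[0,1]$, we conclude that (8) equals

$$\mathbb E\exp\Big(-\iint\varphi(y,t)e^y\,dy\,\Lambda(dt)\Big).$$

This is the generating functional of the stated Cox process. $\square$

**5. Random stamps.** The construction below adapts the tower marking of Kupsa and Lacroix (2005). We use the Rohlin lemma of Conze (1972) and Katznelson and Weiss (1972): for an aperiodic action, a cube $Q\subset\mathbb Z^d$ and $p>0$, there is a set $V$ whose images $T^kV$, $k\in Q$, are disjoint and have total measure $m>1-p$.

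STAMPING LEMMA. *For every ergodic aperiodic action $T$ of $\mathbb Z^d$, we have $\mathcal M\subset\mathcal A(T)$.*

PROOF. Assume first that $\lambda$ is bounded with mean $1$. Take $p$ small enough that $p\lambda\le1$, and a tower as above with $Q$ of side $\lceil p^{-2}\rceil$.

Draw a random subset of $Q$ by first drawing $\lambda$ and then keeping each site independently with probability $p\lambda$. Since $\mu$ has no atoms, $V$ splits into sets $V_S$, $S\subset Q$, whose relative measures follow the law of this subset. Put

$$U=\bigcup_S\bigcup_{k\in S}T^kV_S,\qquad\text{so that }\mu(U)=pm.$$

Given $t>0$, define $r$ by $pm\kappa_dr^d=t$, and let $n(r)$ count the nonzero integer points of norm at most $r$. If $k\in Q$ is farther than $r$ from $\mathbb Z^d\setminus Q$, the relative measure of $\{\tau_U>r\}$ in $T^kV$ is $\mathbb E(1-p\lambda)^{n(r)}$.

As $p\to0$, these floors have total measure tending to $1$, and $p\,n(r)\to t$. Hence $F_U(t)\to\mathbb E(1-e^{-\lambda t})$.

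A general $\lambda$ with $\mathbb E\lambda\le1$ is a limit in law of bounded variables of mean $1$: take $\min(\lambda,n)$ with probability $1-1/n$, and a suitable constant otherwise. A diagonal choice of sets finishes the proof. $\square$

**6. End of the proofs.**

PROOF OF THEOREM 2. Give each $c\in\Pi_n$ the level $x=d\log|c|$, the vector $u=c/|c|$ and the mark $0$. The levels have intensity exactly $e^xdx$.

Let $g$ be an independent standard Gaussian vector in $\mathbb R^d$, and form $\xi_n'$ in the same way from $\Pi_n+\sqrt s\,g/d$. Stationarity gives condition (a) of the limit lemma. The new level of $c$ is

$$x'=x+\frac d2\log\Big(1+\frac{2\sqrt s\,\langle u,g\rangle}{d\,|c|}+\frac{s|g|^2}{d^2|c|^2}\Big).$$

For $|x|<L$ we have $|c|\to1$ uniformly, and $|g|^2/d\to1$ in probability. So $x'-x^s\to0$ in probability, uniformly over such $c$, which gives (b). The translation has length tending to $0$ in probability, which gives (c).

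A subsequence therefore converges to a stable configuration, and Theorem 4 applies. The limit almost surely has no level equal to a prescribed number, so (i) and (ii) follow on putting $t=e^x$.

In case (iii), distinct particles of the limit have overlap less than $1$. So every particle is a leader, and the images of the levels under $x\mapsto e^x$ form a Poisson process with random rate $\lambda$. $\square$

PROOF OF THEOREM 3. We obtain invariance by splitting a Gaussian vector, as Biskup and Louidor (2016) did for the free field.

Choose unit vectors with $\langle u_i,u_k\rangle=\mathbb E\eta_i\eta_k$. Put $x_i=a(a-\eta_i)$ and $t_i=i/N$. The mean number of levels below $x$ is $N\,\mathbb P(\eta_1>a-x/a)$, which tends to $e^x$. The vector with coordinates

$$\eta_i'=\frac{a\eta_i-\sqrt s\,g(u_i)}{\sqrt{a^2+s}}$$

has the same law as $\eta$, and

$$x_i':=a(a-\eta_i')=\frac a{\sqrt{a^2+s}}\,x_i^s+a^2\Big(1-\frac{1+s/(2a^2)}{\sqrt{1+s/a^2}}\Big).$$

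The coefficient of $x_i^s$ tends to $1$ and the last term tends to $0$. With the overlaps unchanged, the limit lemma applies, and Theorem 4 gives the law of the maximum.

If the correlations are at most $\rho_*<1$, every particle of the limit is a leader. This gives the Cox limit, after changing $x$ into $-x$. $\square$

PROOF OF THEOREM 1. The inclusion $\mathcal M\subset\mathcal A(T_d)$ is the stamping lemma.

Conversely, given $U$, translate the random set $\{k:T^kx\in U\}$ by an independent uniform vector of $[0,1[^d$. This gives a stationary point process of intensity $\mu(U)$. Let $G_U(t)$ be the probability that it meets the centered ball of volume $t/\mu(U)$. A first moment bound shows that $G_U$ is $1$-Lipschitz.

Off $U$, the distance from the origin to this process differs from $\tau_U$ by at most $\sqrt d$. So, for fixed $d$, $F_U-G_U\to0$ locally uniformly as $\mu(U)\to0$. Each element of $\mathcal A(T_d)$ is therefore a locally uniform limit of functions $G_U$.

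Now let $F_n\in\mathcal A(T_{d_n})$ with $d_n\to\infty$. Choose $U_n$ with $|F_n-G_{U_n}|\le1/n$ on $[0,n]$. By Theorem 2(i) and the Lipschitz bound, a subsequence of $(G_{U_n})$, hence of $(F_n)$, converges locally uniformly to an element of $\mathcal M$.

This shows that every weak limit of $(F_n)$ belongs to $\mathcal M$. Applied to a sequence of supposed counterexamples, it also gives the existence of $d_0(\varepsilon)$. $\square$
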